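\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\abs}[1]{\left| #1 \right|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of Andersson's estimates for the zeta-function on the line $\Re(s)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Andersson's formulas
\begin{gather*}
\inf_T\int_T^{T+\delta}|\zeta(1+it)|\,dt=\frac{\pi^2e^{-\gamma}}{24}\delta^2+O(\delta^4),\qquad(\delta>0),\\
\intertext{and}
\inf_T\int_T^{T+\delta}|\zeta(1+it)|^{-1}dt=\frac{e^{-\gamma}}{4}\delta^2+O(\delta^4),\qquad(\delta>0),
\end{gather*}
including their versions for the lower limit, the $L^q$-norm and the sup-norm. Both constants come from one finite sum over primes, which is evaluated by telescoping and Wallis's product. The only substantial result that we quote is the prime number theorem with a weak error term. No contour integration and no result from the theory of universality is needed.
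\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Order and omega estimates}
Hadamard and de la Vall\'ee Poussin proved that the Riemann zeta-function has no zeros on the line $\Re(s)=1$. Its modulus is nevertheless bounded neither from above nor away from zero as $t\to\infty$. Bohr and Landau showed that $\zeta(1+it)^{\pm1}=\Omega(\log\log t)$, and by a theorem of Littlewood this is the true order if the Riemann hypothesis holds. These results can be found in Titchmarsh \cite[Chapters 3, 8 and 14]{Titchmarsh}.

\subsection{Universality and lower bounds}
One may ask whether such extreme values can persist throughout an interval of fixed length. On a line $\Re(s)=\sigma$ with $1/2<\sigma<1$ they can, by the universality theorem of Voronin and Bagchi (see \cite{Steuding}). The line $\Re(s)=1$ behaves differently. There the method of Balasubramanian and Ramachandra \cite{Ramachandra} bounds the mean of $|\zeta(1+it)|$ from below on all sufficiently long intervals; see the account in \cite[Section 1.3]{A1}.

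\subsection{The sharp bound in short intervals}
For short intervals the question was settled by Andersson \cite[Theorem 3]{A1}. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[Andersson]
For all $\delta>0$, with absolute implied constants,
\begin{align*}
(i)&\qquad \inf_T\int_T^{T+\delta}|\zeta(1+it)|\,dt=\frac{\pi^2e^{-\gamma}}{24}\delta^2+O(\delta^4),\\
(ii)&\qquad \inf_T\int_T^{T+\delta}|\zeta(1+it)|^{-1}dt=\frac{e^{-\gamma}}{4}\delta^2+O(\delta^4).
\end{align*}
The same formulas hold with $\liminf_{T\to\infty}$ in place of $\inf_T$.
\end{thm}

In particular universality fails on the line $\Re(s)=1$, however short the interval. Andersson later recovered a form of it by allowing a change of scale \cite{A2}, and he studied the corresponding suprema in \cite{A3}. Both papers quote the short interval estimates from \cite{A1}, and we know of no other proof of them.

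\section{Two approaches to Theorem 1}

\subsection{The original proof}
Andersson passes to $\log|\zeta|$ by Jensen's inequality. He then twists the Euler product by the signs of $\sin(\frac\delta2\log p)$, and discovers that the resulting function $\zeta_\delta$ has almost constant modulus on an interval of length $\delta$. These ideas are his, and we keep them. To carry them out he takes three steps.
\begin{enumerate}
\item An extremal problem is solved exactly for each Euler factor, and Kronecker's theorem is applied \cite[Lemmas 1 and 2]{A1}.
\item The infinite product $\zeta_\delta(s)$ is evaluated asymptotically for $\Re(s)>1$. This involves moving a contour into the zero-free region, identifying a Laplace transform, and finding its constant term by an Abelian limit and Stirling's formula. Boundary values are then taken \cite[Lemma 3 and Proposition 2]{A1}.
\item These boundary values are approximated by shifts of $\zeta(1+it)$ \cite[Lemma 5]{A1}. For this the reader is referred to the method of proof of a limit theorem from the theory of universality \cite[Theorem 4.12]{Steuding}.
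\end{enumerate}

\subsection{A proof by finite products}
The error term in Theorem 1 leaves enough room to make each Euler factor linear in one parameter $x\in[-1,1]$ (Lemma 1). The extremal problem then reduces to the triangle inequality, and $(i)$ and $(ii)$ become the two signs of one statement. Next, we never form $\zeta_\delta$. We stop the product after a whole number of periods of the signs, and the main term then telescopes (Lemma 2). Finally, since the product is finite, one elementary mean square suffices to approximate it by shifts of $\zeta$ (Lemma 3).

Apart from $\zeta(1+it)\neq0$, the only arithmetical fact that we quote is
\begin{gather}\label{mertens}
-\sum_{p\le x}\log\Bigl(1-\frac1p\Bigr)=\log\log x+\gamma+O\bigl((\log x)^{-3}\bigr),\qquad(x\ge2).
\end{gather}
This is Mertens's formula \cite[Theorem 2.7]{MV}, with the error term that partial summation gives from the prime number theorem \cite[Theorem 6.9]{MV}.

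Throughout, $p$ denotes a prime, and implied constants are absolute unless a subscript says otherwise.

\section{The logarithmic mean}

\subsection{Reduction by Jensen's inequality}
Put $h=\delta/2$. By the convexity of the exponential function,
\begin{gather}\label{jensen}
\frac1{2h}\int_{-h}^h|\zeta(\sigma+iT+it)|^{\pm1}dt\ \ge\ \exp\Bigl(\pm\frac1{2h}\int_{-h}^h\log|\zeta(\sigma+iT+it)|\,dt\Bigr).
\end{gather}
Define
\begin{gather*}
m=\tfrac12\log\zeta(2),\qquad A(h)=\log\frac2h+\gamma-m.
\end{gather*}
The constants of Theorem 1 will appear in the form
\begin{gather}\label{constants}
e^{m-A(h)}=\frac{\pi^2e^{-\gamma}}{24}\,\delta,\qquad e^{-m-A(h)}=\frac{e^{-\gamma}}4\,\delta.
\end{gather}
Both lower bounds therefore follow from the next statement.

\begin{prop}
For $0<h\le1/2$, $\sigma\ge1$ and all real $T$,
\begin{gather*}
\abs{\frac1{2h}\int_{-h}^h\log|\zeta(\sigma+iT+it)|\,dt-m}\le A(h)+O(h^2).
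\end{gather*}
\end{prop}

\subsection{A single Euler factor}
For $|z|\le1$ and real $t$ let
\begin{gather*}
\ell_p(z,t)=-\log|1-zp^{-1-it}|,\qquad m_p=-\frac12\log\Bigl(1-\frac1{p^2}\Bigr),\qquad r_p=\frac12\log\frac{p+1}{p-1}.
\end{gather*}
Thus $\ell_p(\pm1,0)=m_p\pm r_p$ and $\sum_pm_p=m$.

\begin{lem}
For each $p$ and $|z|\le1$ there is an $x\in[-1,1]$, equal to $z$ when $z=\pm1$, such that for all real $t$
\begin{gather*}
\frac{\ell_p(z,t)+\ell_p(z,-t)}2=m_p+x\,r_p\cos(t\log p)+O\Bigl(\frac{t^2\log^2p}{p^2}\Bigr).
\end{gather*}
\end{lem}

\begin{proof}
Since $\ell_p(-1,0)\le\ell_p(z,0)\le\ell_p(1,0)$, we may define $x$ by $\ell_p(z,0)=m_p+xr_p$. The left hand side equals
\begin{gather*}
\sum_{k\ge1}\frac{\Re(z^k)}{kp^k}\cos(kt\log p).
\end{gather*}
For $k\ge2$ we use $\cos(kt\log p)=\cos(t\log p)+O(k^2t^2\log^2p)$. Up to the stated error the sum is then $(m_p+xr_p)\cos(t\log p)$. As $m_p\ll p^{-2}$, replacing $m_p\cos(t\log p)$ by $m_p$ causes an error of the same size.
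\end{proof}

\subsection{A finite sum over primes}
Let $0<h\le1$ and $a=\pi/h$. Define the square wave $w$ by
\begin{gather*}
w(u)=(-1)^k,\qquad ka<u\le(k+1)a,\qquad(k=0,1,2,\dots),
\end{gather*}
so that $w(u)\sin(hu)=|\sin(hu)|$. The following lemma is the source of both the lower and the upper bounds.

\begin{lem}
Let $N\ge1$ be an integer and $V=2Na$. Then for $|t|<h$,
\begin{gather*}
\sum_{\log p\le V}w(\log p)\,r_p\cos(t\log p)=A(h)+\int_0^t\frac{\tan(av/2)}v\sin(Vv)\,dv+O\Bigl(h^2+\frac1N\Bigr).
\end{gather*}
\end{lem}

\begin{proof}
For $u>0$ write
\begin{gather*}
\sum_{\log p\le u}r_p=\log u+\gamma-m+E(u).
\end{gather*}
By \eqref{mertens} we have $E(u)\ll u^{-3}$ for $u\ge\log2$, while $E(u)=-\log u+O(1)$ for $u<\log2$. Put $f(u)=w(u)\cos(tu)$. Writing $f=1+(f-1)$ and summing by parts, we find that the sum in the lemma equals
\begin{gather*}
\gamma-m+J(t)+f(V)E(V)-\int_{(0,V)}E\,df,\\
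\intertext{where}
J(t)=\log V+\int_0^V\frac{w(u)\cos(tu)-1}u\,du.
\end{gather*}
There is no boundary term at $0$, because $f(u)-1=O(u^2)$ there. The function $f$ has jumps of size at most $2$ at the points $ka$, and $|f'(u)|\le h^2u$ elsewhere. Hence the two terms containing $E$ are
\begin{gather*}
\ll\sum_{k\ge1}|E(ka)|+h^2\int_0^\infty u|E(u)|\,du\ll h^2.
\end{gather*}

It remains to compute $J$. Wallis's product gives
\begin{gather*}
J(0)=\log\Biggl(\frac{2\pi N}h\prod_{j=1}^N\Bigl(\frac{2j-1}{2j}\Bigr)^2\Biggr)=\log\frac2h+O\Bigl(\frac1N\Bigr).
\end{gather*}
For $0<|t|<h$ the addition formulas give
\begin{gather*}
\int_{ka}^{(k+1)a}\sin(tu)\,du=\frac{\tan(at/2)}t\bigl(\sin(kat)+\sin((k+1)at)\bigr).
\end{gather*}
The alternating sum of these expressions over $0\le k<2N$ telescopes, so that
\begin{gather*}
J'(t)=-\int_0^Vw(u)\sin(tu)\,du=\frac{\tan(at/2)}t\sin(Vt).
\end{gather*}
Integration from $0$ to $t$ completes the proof.
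\end{proof}

\noindent\emph{Proof of Proposition 1.}
Take the mean of Lemma 2 over $0<t<h$. The mean of the integral is
\begin{gather*}
\int_0^h\Bigl(1-\frac vh\Bigr)\frac{\tan(av/2)}v\,\sin(Vv)\,dv.
\end{gather*}
The factor $1-v/h$ cancels the pole of the tangent, so this tends to $0$ as $N\to\infty$ by the Riemann--Lebesgue lemma. Therefore
\begin{gather}\label{sinc}
\sum_pr_p\frac{|\sin(h\log p)|}{h\log p}=A(h)+O(h^2).
\end{gather}
If $\sigma>1$ then $\log|\zeta(\sigma+iT+it)|=\sum_p\ell_p(p^{1-\sigma-iT},t)$, with uniform convergence in $t$. By Lemma 1 there are $x_p\in[-1,1]$ such that
\begin{gather*}
\frac1{2h}\int_{-h}^h\log|\zeta(\sigma+iT+it)|\,dt=m+\sum_px_pr_p\frac{\sin(h\log p)}{h\log p}+O(h^2),
\end{gather*}
and \eqref{sinc} gives the result. The case $\sigma=1$ follows by dominated convergence. Indeed $(s-1)\zeta(s)$ is continuous and nonzero for $\Re(s)\ge1$, so for $1<\sigma\le2$ the integrand is at most $\bigl|\log|T+t|\bigr|+O_T(1)$ in absolute value. \qed

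\section{Proof of Theorem 1}

For the upper bounds we show that the extremes in Proposition 1 are attained at all points of an interval simultaneously.

\begin{prop}
Let $0<h\le1/2$. For either choice of sign there are arbitrarily large $T$ such that
\begin{gather*}
\log|\zeta(1+iT+it)|=m\pm A(h)+O(h^2),\qquad(|t|\le h).
\end{gather*}
\end{prop}

We need to prescribe the phases of the small primes while keeping the other primes negligible. Statements of this kind go back to Bohr \cite[Chapter 11]{Titchmarsh}. The idea of using a weighted mean in place of Kronecker's theorem appears in Voronin's work on effective denseness (see \cite{Endo}). Our weight $|R|^2$ is a product of Fej\'er kernels, as in Bohr and Jessen \cite{BJ}, and $R$ may be viewed as a resonator in the sense of Soundararajan \cite{Sound}.

\begin{lem}
There is an absolute constant $X_0\ge2$ with the following property. If $X\ge X_0$ and signs $\varepsilon_p=\pm1$ are given for $p\le X$, then there are arbitrarily large $T$ such that
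\begin{gather*}
\log|\zeta(1+iT+it)|=\sum_{p\le X}\ell_p(\varepsilon_p,t)+O(X^{-1/4}\log X),\qquad(|t|\le X^{1/4}).
\end{gather*}
\end{lem}

\begin{proof}
We fix $X$, let $U\to\infty$, and write $\|F\|^2=U^{-1}\int_U^{2U}|F(T)|^2dT$. If $c_n\ll_X(\log U)/n$, then
\begin{gather}\label{mean}
\Bigl\|\sum_{n\le U^3}c_nn^{-iT}\Bigr\|^2=\sum_{n\le U^3}|c_n|^2+o(1).
\end{gather}
Indeed $\log(n/k)\ge(n-k)/n$ for $k<n$, so the off-diagonal terms contribute
\begin{gather*}
\ll_X\frac{\log^2U}U\sum_{k<n\le U^3}\frac1{k(n-k)}\ll\frac{\log^4U}U.
\end{gather*}

Let $\mathcal N$ be the set of integers $n>1$ with no prime factor $p\le X$. By periodicity it has $\rho y+O_X(1)$ elements up to $y$, for some $\rho=\rho(X)$. Partial summation gives, for $s=\sigma+i\tau$ with $\sigma>1$ and for $Y\ge1$,
\begin{gather*}
\zeta(s)\prod_{p\le X}(1-p^{-s})=1+\sum_{n\in\mathcal N,\ n\le Y}n^{-s}+\frac{\rho Y^{1-s}}{s-1}+O_X\Bigl(\frac{|s|}Y\Bigr).
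\end{gather*}
Taking $Y=U^2$ and letting $\sigma\to1$, we obtain for $U/2\le\tau\le3U$
\begin{gather}\label{tail}
\zeta(1+i\tau)\prod_{p\le X}(1-p^{-1-i\tau})=1+D(\tau)+O_X\Bigl(\frac1U\Bigr),
\end{gather}
where $D(\tau)=\sum_{n\in\mathcal N,\,n\le U^2}n^{-1-i\tau}$. With $H=X^{1/4}$ and $K=\lceil X^3\rceil$, put
\begin{gather*}
\Delta(T)=\sum_{p\le X}|1-\varepsilon_pp^{-iT}|+|D(T)|+\int_{-H}^H|D'(T+v)|\,dv,\\
R(T)=\prod_{p\le X}\Bigl(\frac1{\sqrt K}\sum_{k=0}^{K-1}(\varepsilon_pp^{-iT})^k\Bigr).
\end{gather*}
When Dirichlet polynomials involving disjoint sets of primes are multiplied, the sums $\sum|c_n|^2$ multiply too, by unique factorization. Also, multiplication by $1-\varepsilon_pp^{-iT}$ reduces the geometric sum belonging to $p$ to two terms. Hence \eqref{mean} gives
\begin{gather*}
\|R\|^2=1+o(1),\qquad\|R(T)(1-\varepsilon_pp^{-iT})\|^2=\frac2K+o(1),\\
\|R(T)D^{(j)}(T+v)\|^2\le\sum_{n>X}\frac{(\log n)^{2j}}{n^2}+o(1),\qquad(j=0,1),
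\end{gather*}
uniformly in $v$. For large $U$, Minkowski's inequality now shows that
\begin{gather*}
\|R\Delta\|\ll XK^{-1/2}+HX^{-1/2}\log X\ll X^{-1/4}(\log X)\,\|R\|.
\end{gather*}
So $\Delta(T)\ll X^{-1/4}\log X$ for some $T\in[U,2U]$, and in particular $\Delta(T)\le1/2$ if $X_0$ is large. For $|t|\le H$ we have
\begin{gather*}
|D(T+t)|\le\Delta(T),\qquad\sum_{p\le X}|\ell_p(p^{-iT},t)-\ell_p(\varepsilon_p,t)|\le\Delta(T),
\end{gather*}
the latter because $z\mapsto\ell_p(z,t)$ has Lipschitz constant at most $1/(p-1)$ on the unit disc. The lemma follows on taking the logarithm of the modulus in \eqref{tail} with $\tau=T+t$.
\end{proof}

\subsection{Proof of Proposition 2}
We apply Lemma 2 with $h_1=h+h^3$ in place of $h$, and let $a$, $w$ and $V$ refer to $h_1$. The function $\tan(av/2)/v$ is now smooth on $[-h,h]$. An integration by parts shows that the integral in Lemma 2 is $O_h(1/N)$ for $|t|\le h$.

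Put $X=e^V$ and $\varepsilon_p=\pm w(\log p)$. Since $\ell_p(\varepsilon_p,t)$ is even in $t$ and $\sum_{p>X}m_p\ll1/X$, Lemmas 1 and 2 give
\begin{gather*}
\sum_{p\le X}\ell_p(\varepsilon_p,t)=m\pm A(h_1)+O(h^2)+O_h(1/N),\qquad(|t|\le h).
\end{gather*}
Here $A(h_1)=A(h)+O(h^2)$. We take $N$ sufficiently large in terms of $h$ and apply Lemma 3. \qed

\subsection{The $L^1$-norm case}
\noindent\emph{Proof of Theorem 1.}
Suppose first that $\delta=2h\le1$. By \eqref{jensen} and Proposition 1, the mean of $|\zeta(1+it)|^{\pm1}$ over any interval of length $\delta$ is at least
\begin{gather*}
e^{\pm m-A(h)}\bigl(1+O(\delta^2)\bigr).
\end{gather*}
By Proposition 2 with the opposite sign, there are arbitrarily remote intervals of length $\delta$ on which $|\zeta(1+it)|^{\pm1}$ is of this form at every point. In view of \eqref{constants}, this proves $(i)$ and $(ii)$, both for the infimum and for the lower limit.

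For $\delta>1$ the theorem only asserts that these quantities are $O(\delta^4)$. We apply Lemma 3 with $X=X_0\delta^4$ and any signs. Since $|\ell_p(\varepsilon_p,t)|\le-\log(1-1/p)$, formula \eqref{mertens} gives $|\zeta(1+it)|^{\pm1}\ll\log X\ll\delta$ on arbitrarily remote intervals of length $\delta$, which suffices. \qed

\subsection{The $L^q$-norm and sup-norm cases}
The same argument recovers Theorems 4, 7 and 8 of \cite{A1}.

\begin{cor}[Andersson]
Let $C_+=\pi^2e^{-\gamma}/24$ and $C_-=e^{-\gamma}/4$. For $\delta>0$ and $0<q\le\infty$,
\begin{gather*}
\inf_T\Bigl(\frac1\delta\int_T^{T+\delta}|\zeta(1+it)|^{\pm q}dt\Bigr)^{1/q}=C_\pm\delta+O(\delta^3),
\end{gather*}
where for $q=\infty$ the mean is read as the supremum of $|\zeta(1+it)|^{\pm1}$. One may replace $\inf_T$ by $\liminf_{T\to\infty}$. One may also replace $1+it$ by $\sigma+it$, provided that the mean is first minimized over $\sigma>1$.
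\end{cor}

\begin{proof}
Every $L^q$-mean is at least the geometric mean, and Proposition 1 holds for all $\sigma\ge1$. This gives the lower bounds. The upper bounds in the proof of Theorem 1 hold pointwise, and for each fixed $T$ they extend by continuity to all $\sigma$ sufficiently close to $1$.
\end{proof}

\end{document}
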